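\documentclass[12pt,oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\define}{\coloneqq}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Edge-unfolding layered convex caps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:}
{\em A convex $3$-polytope is layered if it is a stack of prismatoids. It is a convex cap if the rest of its boundary projects one-to-one into one facet, the base. We show that every convex cap that is layered parallel to its base has an edge-unfolding to a simple polygon, whatever the number of layers, and that every layered polytope has an edge-unfolding into two simple polygons. Both statements extend to arbitrary caps and polytopes if cuts along parallel planes through the vertices are permitted.}

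\section{Introduction}

All polytopes in this paper are convex and $3$-dimensional, and to cut a polytope means to cut its boundary. A surface \emph{unfolds to a net} if, once cut open, it maps isometrically and one-to-one onto a simple polygon in the plane. D\"urer's problem, as formulated by Shephard \cite{She75}, asks whether every polytope unfolds to a net when only edges may be cut; see \cite{DO07,OR19}. The \emph{fewest nets problem} relaxes it by allowing several pieces and asking how many are needed. Pinciu showed that $3F/8$ pieces suffice for a polytope with $F$ facets \cite{Pin07}.

One piece suffices if the cuts are unrestricted \cite{AO92}, or if the polytope may first be stretched by an affine map \cite{Gho14}. Much of the remaining work concerns \emph{convex caps}. These are polytopes with a facet $B$, the \emph{base}, such that the orthogonal projection to the plane of $B$ maps the rest of the boundary one-to-one into $B$. O'Rourke unfolded the caps that are both nearly flat and acutely triangulated \cite{OR18}. In the other direction, Barvinok and Ghomi used nearly flat caps to build a polytope, with a geodesic subdivision into convex cells, that cannot be unfolded along the edges of the subdivision \cite{BG20}.

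\subsection{Unfolding bands}

Fix a direction and call it vertical. To \emph{slice} a polytope is to pass a horizontal plane through each of its vertices. This divides the facets into \emph{cells}. The non-horizontal cells between two consecutive planes form a \emph{band}. A \emph{sliced unfolding} may cut along any edge of a cell. It is thus an analogue of the grid unfoldings of orthogonal polyhedra \cite{DFO}, with one family of planes instead of three.

We call a polytope \emph{layered} if slicing divides none of its facets. Its sliced unfoldings are then ordinary edge-unfoldings. The layered polytopes with one band are the \emph{prismatoids}, and the caps with one band, sliced parallel to the base, are the \emph{nested} prismatoids.

Aloupis et al.\ proved that a nested band can be unrolled without overlap after cutting one edge \cite{ADL08}; see \cite{Alo05} for non-nested bands. They asked whether the unrolled band can be joined to the facets above and below it. O'Rourke showed that this can fail \cite{OR07}, and recently characterized when it works for nested prismatoids \cite{OR26}. Radons found that the obstruction disappears if the band is cut twice, and so unfolded all nested prismatoids \cite{Rad24}.

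These results concern a single band. We ask the question of \cite{ADL08} for a whole stack: can a polytope be unfolded by unrolling its bands and joining them to each other? We know of no earlier general result for two or more bands.

\subsection{Main results}

For caps the answer is yes. This settles D\"urer's problem for layered caps, with no assumption on flatness, on facet angles, or on the number of layers.

\begin{theorem}\label{thm:cap}
Every convex cap, sliced parallel to its base, has a sliced unfolding to a net. In particular, every convex cap that is layered parallel to its base has an edge-unfolding to a net.
\end{theorem}

Each band is cut exactly twice. By \cite{OR07}, one cut per band is not enough. For general polytopes we need one more piece.

\begin{theorem}\label{thm:two}
Every polytope, sliced in any direction, has a sliced unfolding into two nets. In particular, every layered polytope can be cut along edges into two nets.
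\end{theorem}

\begin{corollary}\label{cor:terrain}
Slice a convex cap by parallel planes that are perpendicular to its base, and remove the base. The remaining surface has a sliced unfolding to a net.
\end{corollary}

We do not prove that the two pieces of Theorem \ref{thm:two} can always be reduced to one. Also, for a polytope that is not layered our cuts cross facets, so we claim no edge-unfolding in that case.

The starting point is the cutting strategy of Radons \cite{Rad24}. He halves the band at two parallel supporting lines and pads each half with auxiliary trapezoids. He then attaches the top along an edge on both sides of which the boundary turns by at most $\pi/2$, and is therefore radially monotone in the sense of \cite{OR18}. We add two things. First, we use the same supporting directions at all heights and make the padding infinitely long. Each half-band then separates the plane, so that only consecutive half-bands have to be compared. A related nesting of consecutive bands appears in O'Rourke's spiral unfoldings of polyhedra of revolution \cite{OR15}. Second, we keep the two stacks of half-bands apart by a potential function. The potential can drop from one band to the next, but convexity bounds the total drop by a fraction of the height.

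\subsection{Content and structure}

Section \ref{sec:prelim} fixes notation and treats a single half-band and a single joint. Section \ref{sec:cutting} stacks the half-bands and proves Theorem \ref{thm:two} and Corollary \ref{cor:terrain}. Section \ref{sec:gluing} proves Theorem \ref{thm:cap}. The proofs do not depend on the results cited above.

\section{Preliminaries}\label{sec:prelim}

We write
\[
u(\theta)\define(\cos\theta,\sin\theta),\qquad t(\theta)\define(-\sin\theta,\cos\theta).
\]
An edge of a convex polygon \emph{has normal} $\theta$ if its outer unit normal is $u(\theta)$. Traversed counterclockwise, it then has direction $t(\theta)$. The coordinates of a point $r\in\R^2$ are $x(r)$ and $y(r)$. A bar denotes an image under unfolding.

Let $P$ be a polytope and $z_0<\dots<z_m$ the heights of its vertices. Let $C_k$ be the section of $P$ at height $z_k$, projected to the $xy$-plane, and let
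\[
h_k(\theta)\define\max_{r\in C_k}\langle r,u(\theta)\rangle .
\]
For $0<k<m$ the polygon $C_k$ has interior points, while $C_0$ and $C_m$ may be points or segments.

Band $k$ lies between the heights $z_{k-1}$ and $z_k$. Its horizontal sections bound the polygons $(1-s)C_{k-1}+sC_k$, and its cells are triangles and trapezoids. The \emph{normal} of a cell is the normal of its horizontal sections. The cells are cyclically ordered by their normals. Consecutive cells share a \emph{lateral} edge, and their normals differ by less than $\pi$.

For $1\le k\le m$ put
\[
d_k\define h_{k-1}-h_k,\qquad
\ell_k\define\sqrt{d_k^2+(z_k-z_{k-1})^2},\qquad
\sigma_k\define d_k/\ell_k .
\]
These are continuous functions of $\theta$, and $|\sigma_k|<1$. A cell with normal $\theta$ has slant height $\ell_k(\theta)$. Since $P$ is convex, the support function of its sections is concave in the height. Hence $d_k/(z_k-z_{k-1})$ is nondecreasing in $k$, and so
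\begin{equation}\label{eq:sigma}
\sigma_1\le\sigma_2\le\dots\le\sigma_m .
\end{equation}

\subsection{Half-bands and developments}

Let $R$ be the ray from the origin in the negative $y$-direction, and let $\La_k$ be the boundary of $C_k+R$, oriented counterclockwise. It consists of an incoming ray with normal $0$, the edges of $C_k$ with normals in $(0,\pi)$, and an outgoing ray with normal $\pi$. We count the two rays as edges. The point at which the incoming ray ends is denoted $p_k$.

The \emph{padded half-band} $H_k$ is the band of the unbounded polyhedron $P+R$ between the heights $z_{k-1}$ and $z_k$. It is bounded by $\La_{k-1}$ and $\La_k$. Its bounded cells are the cells of band $k$ of $P$ with normals in $(0,\pi)$. In addition it has two unbounded cells, with normals $0$ and $\pi$. If band $k$ of $P$ has a cell with normal $0$ or $\pi$, then this cell is the initial part of an unbounded cell.

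An \emph{angle function} is a $C^1$ function $a\colon[0,\pi]\to\R$ with $|a'|<1$. A \emph{development} of $\La_k$ along $a$ is a polygonal curve $\Ga\subset\R^2$ with the same edge lengths as $\La_k$, in which the edge with normal $\theta$ has direction $t(a(\theta))$. It is unique up to translation. We have $|a(\theta)-a(\pi/2)|<\pi/2$ for all $\theta$. So $\Ga$ is the graph of a function over an entire axis with direction $t(a(\pi/2))$. We denote by $U(\Ga)$ the closed side of $\Ga$ into which the vectors $u(a(\theta))$ point.

If $a'\le0$, then $\Ga$ turns towards $U(\Ga)$ at every vertex, so $U(\Ga)$ is convex. In this case, whenever $u(\theta)$ is an outer normal of $\La_k$ at a point $r$,
\begin{equation}\label{eq:support}
U(\Ga)\subset\{Z:\langle Z-\bar r,\,u(a(\theta))\rangle\ge0\}.
\end{equation}
If $a'<0$, then the line through a bounded edge of $\Ga$ meets $U(\Ga)$ only in that edge.

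\subsection{Flattening a half-band}

\begin{observation}\label{obs:band}
Let $a_k$ satisfy $a_k'=-\sigma_k$. Then $H_k$ has an unfolding that maps, in the cell with normal $\theta$, the direction $t(\theta)$ to $t(a_k(\theta))$ and the direction of steepest ascent to $u(a_k(\theta))$. This unfolding is one-to-one. It maps $\La_{k-1}$ and $\La_k$ to developments $\Ga_k^-$ and $\Ga_k^+$ along $a_k$, and
\[
U(\Ga_k^+)\subset\inte U(\Ga_k^-),\qquad
\bar H_k=U(\Ga_k^-)\setminus\inte U(\Ga_k^+).
\]
\end{observation}

\begin{proof}
We omit the index from $a_k,d_k,\ell_k,\sigma_k$. Consider the lateral edge between consecutive cells with normals $\theta_1<\theta_2$, and let $g$ be its horizontal displacement from bottom to top. On $[\theta_1,\theta_2]$ we have $d=-\langle g,u\rangle$. Therefore $d'=-\langle g,t\rangle$, $d''=-d$, and $\ell'=\sigma d'$. The rule for placing the cell with normal $\theta_i$ maps the lateral edge to the vector $E(\theta_i)$, where
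\begin{equation}\label{eq:lateral}
E(\theta)\define\ell(\theta)\,u(a(\theta))+\langle g,t(\theta)\rangle\,t(a(\theta)).
\end{equation}
Differentiation gives $E'=(\sigma+a')\bigl(d'\,u(a)+\ell\,t(a)\bigr)=0$. So the two cells fit together along their common edge. All cells are placed with the same orientation, and we obtain an unfolding.

The section of $H_k$ at relative height $s\in[0,1]$ unfolds to a development along $a$. It is thus the graph of a function $f_s$ over an axis that does not depend on $s$. The map $(s,\xi)\mapsto f_s(\xi)$ is continuous, and it is affine on the region belonging to each cell. There its derivative in $s$ is positive, because $\langle u(a(\theta)),u(a(\pi/2))\rangle>0$. Hence $f_s(\xi)$ is strictly increasing in $s$, which gives the remaining claims.
\end{proof}

\subsection{Radial monotonicity}

Suppose that $C_k$ has interior points. Then it has an edge with normal in $(0,\pi)$. Its \emph{middle edge} is the edge with the largest normal in $(0,\pi/2]$ if there is one, and otherwise the edge with the smallest normal in $(\pi/2,\pi)$. We denote the normal of the middle edge by $\theta_k^*$.

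Removing the middle edge from $\La_k$ leaves two paths. The normals of the first lie in $[0,\pi/2]$, and those of the second in $[\pi/2,\pi]$. Both paths are therefore radially monotone. The next observation is a version, for unbounded curves that may turn both ways, of the stretching principle used in \cite{OR18,Rad24}.

\begin{observation}\label{obs:joint}
Let $\Ga^0$ be a development of $\La_k$ along an angle function $a$ with $a'=-\sigma$. Let $\hat\sigma$ be continuous with $\sigma\le\hat\sigma\le1$, and put
\[
\delta(\theta)\define\int_\theta^{\theta_k^*}(\hat\sigma-\sigma).
\]
Let $\Ga^s$ be the development along $a^s\define a+s\delta$ that agrees with $\Ga^0$ on the middle edge. Here $0\le s<1$, and $s=1$ is allowed if $\hat\sigma<1$. Then $U(\Ga^s)$ is nonincreasing in $s$. For $s>0$, the set $U(\Ga^s)\cap\Ga^0$ is the subpath formed by the edges on whose normals $\delta$ vanishes.
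\end{observation}

\begin{proof}
Each $a^s$ is an angle function. The function $\delta$ is nonincreasing and vanishes at $\theta_k^*$. So the edges with $\delta=0$ form a subpath that contains the middle edge, and this subpath does not move with $s$.

Let $r$ be a point on another edge, with normal $\theta$, and let $\bar r(s)$ be its image in $\Ga^s$. Since $t'=-u$, on either side of the middle edge we have
\begin{equation}\label{eq:velocity}
\frac{d}{ds}\,\bar r(s)=\int|\delta(\theta')|\;u(a^s(\theta'))\,d\lambda .
\end{equation}
The integral runs over the part of $\La_k$ between the middle edge and $r$. Here $\lambda$ is arc length, and $\theta'$ is the normal at the point of integration. The choice of the middle edge gives $|\theta'-\theta|\le\pi/2$, hence $|a^s(\theta')-a^s(\theta)|<\pi/2$. So the component of \eqref{eq:velocity} in the direction $u(a^s(\theta))$ is nonnegative. It is positive if $r$ is not on the fixed subpath.

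For $s$ in a short interval, the curves $\Ga^s$ are graphs of functions $f_s$ over a common axis. The map $(s,\xi)\mapsto f_s(\xi)$ is locally Lipschitz. Away from the vertices, its derivative in $s$ is a positive multiple of the component just computed. Thus $f_s$ is nondecreasing in $s$, which proves the first claim. Near a point of $\Ga^0$ that is not on the fixed subpath, the derivative is bounded away from $0$ for small $s$. Such a point leaves $U(\Ga^s)$ at once, which proves the second claim.
\end{proof}

\section{Cutting strategy and stacking the half-bands}\label{sec:cutting}

\subsection{Observations about stacks}

Unfold $H_1$ as in Observation \ref{obs:band}. For $k=1,\dots,m-1$, attach $H_{k+1}$ to $H_k$ along the middle edge of $C_k$. This means that $a_{k+1}(\theta_k^*)=a_k(\theta_k^*)$, and that $\Ga_k^+$ and $\Ga_{k+1}^-$ agree on that edge; cf.\ Figure \ref{fig:stack}.

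By \eqref{eq:sigma}, Observation \ref{obs:joint} applies with $\sigma=\sigma_k$ and $\hat\sigma=\sigma_{k+1}$. It deforms $\Ga_k^+$ into $\Ga_{k+1}^-$ through curves that we denote by $\Ga_k^s$. The fixed subpath of this deformation may be longer than the middle edge. We leave all of it uncut. We call the resulting surface the \emph{stack}.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.95]
\fill[lightgray!50] (-4.5,-0.5)--(-2,-0.9)--(2.2,-0.9)--(4.5,-0.6)--(4.5,0.45)--(1,0)--(-1,0)--(-4.5,0.55)--cycle;
\fill[lightgray] (-4.2,1.6)--(-1,0)--(1,0)--(4.2,1.4)--(3.8,2.2)--(0.6,0.8)--(-0.5,0.8)--(-3.7,2.4)--cycle;
\draw[thick] (-4.5,-0.5)--(-2,-0.9)--(2.2,-0.9)--(4.5,-0.6);
\draw[thick] (-4.5,0.55)--(-1,0)--(1,0)--(4.5,0.45);
\draw[thick] (-4.2,1.6)--(-1,0)--(1,0)--(4.2,1.4);
\draw[thick] (-3.7,2.4)--(-0.5,0.8)--(0.6,0.8)--(3.8,2.2);
\draw (-2,-0.9)--(-1,0)--(-0.5,0.8);
\draw (2.2,-0.9)--(1,0)--(0.6,0.8);
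\draw[ultra thick] (-1,0)--(1,0);
\node at (0,-0.5) {$\bar H_k$};
\node at (0.05,0.4) {$\bar H_{k+1}$};
\node[right] at (4.5,-0.6) {$\Ga_k^-$};
\node[right] at (4.5,0.45) {$\Ga_k^+$};
\node[right] at (4.2,1.4) {$\Ga_{k+1}^-$};
\node[right] at (3.8,2.2) {$\Ga_{k+1}^+$};
\end{tikzpicture}
\end{center}
\caption{Two padded half-bands joined along a middle edge (schematic). The outer cells are unbounded, so each half-band separates the plane.}\label{fig:stack}
\end{figure}

\begin{observation}\label{obs:stack}
The unfolding of the stack is one-to-one. Its image lies in $U(\Ga_1^-)$, and $\bar H_j\subset U(\Ga_k^s)$ whenever $j>k$.
\end{observation}

\begin{proof}
Observations \ref{obs:band} and \ref{obs:joint} give
\[
U(\Ga_1^-)\supset U(\Ga_1^+)\supset U(\Ga_1^s)\supset U(\Ga_2^-)\supset U(\Ga_2^+)\supset\dots\supset U(\Ga_m^+),
\]
which implies the two inclusions. The half-band $\bar H_k$ meets $U(\Ga_k^+)$ only in $\Ga_k^+$. So it meets $\bar H_{k+1}$ exactly in the uncut subpath. For $j\ge k+2$ the half-band $\bar H_j$ lies in $U(\Ga_{k+1}^+)\subset\inte U(\Ga_k^+)$, and is disjoint from $\bar H_k$.
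\end{proof}

\subsection{Cutting and placing the top}

\begin{observation}\label{obs:top}
If $P$ has a top facet $A=C_m$, attach it to the stack along its middle edge. Then $\bar A$ lies in $U(\Ga_m^+)$ and meets the stack only in that edge. A bottom facet can be attached along its middle edge as well, and the unfolding remains one-to-one.
\end{observation}

\begin{proof}
Apply Observation \ref{obs:joint} to $\Ga^0=\Ga_m^+$ with $\hat\sigma\equiv1$. As $s\to1$, the curves $\Ga^s$ converge to the boundary of a congruent copy of $C_m+R$, and this copy contains $\bar A$. Join an interior point of $\bar A$ to the midpoint of the middle edge by a segment. For $s$ close to $1$ the curve $\Ga^s$ does not cross this segment, so the point lies in $U(\Ga^s)$. By monotonicity and closedness, $\bar A\subset U(\Ga^s)$ for all $s<1$. Since $\sigma_m<1$, the function $\delta$ vanishes only at $\theta_m^*$. Hence $\bar A$ meets $\Ga_m^+$, and therefore the stack, only in the middle edge.

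Reflecting $P$ in a horizontal plane gives the same statement for a bottom facet, which is placed on the far side of $\Ga_1^-$.
\end{proof}

We now cut each band of $P$ at two lateral edges. Let $M'$ consist of all cells with normals in $(0,\pi)$, and $M$ of all cells with normals in $[\pi,2\pi]$.

The surface $M'$ is part of the stack. The surface $M$ is part of the stack of the polytope obtained by rotating $P$ through $\pi$ about the vertical axis. In both cases the middle edges, which have normals in the open half-circle, belong to cells of the surface in question. So $M'$ and $M$, cut as in their stacks, are chains of closed discs glued along arcs. Each is therefore a closed disc.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Attach the horizontal facets of $P$, if there are any, to $M$. By Observations \ref{obs:stack} and \ref{obs:top}, this disc and the disc $M'$ both unfold one-to-one. Together they contain every cell of $P$.
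\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:terrain}]
Choose coordinates in which the slicing planes are horizontal and the base has outer normal $(0,-1,0)$. The outer normal of every other facet has a positive $y$-coordinate. So these facets make up $M'$.
\end{proof}

\section{Gluing the stacks to the base}\label{sec:gluing}

From now on $P$ is a convex cap with base $B=C_0$ at height $z_0=0$. All other sections project into the interior of $B$. Thus $\sigma_1>0$, and by \eqref{eq:sigma} all angle functions $a_k$ are strictly decreasing. The same holds for the angle functions of the curves $\Ga_k^s$.

We first single out two edges of $B$; cf.\ Figure \ref{fig:base}.

\begin{observation}\label{obs:edges}
After an isometry of the $xy$-plane, $B$ lies in $\{y\ge0\}$, has an edge $e$ on the $x$-axis, and has an edge $e'$ with normal $\psi\in[\pi/6,\pi/2]$. Moreover, no edge of $B$ has its normal in $(\psi,\pi-\psi)$.
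\end{observation}

\begin{proof}
The origin lies in the convex hull of at most three outer unit normals of $B$. Two of these enclose an angle of at least $2\pi/3$. Let $e$ be the edge belonging to one of the two, and move it to the $x$-axis with $B$ above it. Let $e'$ be an edge whose normal is closest to $\pi/2$. The distance is at most $\pi/3$. Reflect in the $y$-axis if necessary.
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.95]
\draw[dotted,thick] (-4,0)--(5,0);
\draw[dotted,thick] (-2.52,0)--(0,3)--(2.52,0);
\draw[thick,fill=lightgray!40] (-1.3,0)--(1.7,0)--(1.41,1.31)--(0,3)--(-1.3,1.1)--cycle;
\draw[ultra thick] (-1.3,0)--(1.7,0);
\draw[ultra thick] (1.41,1.31)--(0,3);
\draw[->] (0.7,2.16)--(1.47,2.8) node[right] {$u(\psi)$};
\node at (0.1,1.2) {$B$};
\node[above] at (0.2,0) {$e$};
\node at (0.5,1.9) {$e'$};
\node[above] at (0,3) {$c$};
\node[below] at (1.7,0) {$p_0$};
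\node at (0.1,-0.8) {$\bar M\cup\bar A$};
\node at (3.3,1.8) {$\bar M'$};
\node[above] at (4.5,0) {$y=0$};
\end{tikzpicture}
\end{center}
\caption{The two base edges that stay uncut. The $x$-axis separates the two stacks.}\label{fig:base}
\end{figure}

Keep $B$ fixed. Attach the top facet $A$, if there is one, to $M$ as in Observation \ref{obs:top}. Then attach $M$ to $B$ along $e$, and $M'$ to $B$ along $e'$. The result is a closed disc that contains every cell of $P$. In the stack of $M'$ we now have $a_1(\psi)=\psi$, and $\Ga_1^-$ contains $e'$.

By \eqref{eq:support} and Observation \ref{obs:stack}, $\bar M'$ lies in the closed half plane beyond $e'$ and meets its boundary line only in $e'$. In particular $\bar M'\cap B=e'$. In the same way, $\bar M\cup\bar A$ lies in $\{y\le0\}$ and meets the $x$-axis only in $e$. It remains to prove the following.

\begin{observation}\label{obs:halfplane}
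The unfolded surface $\bar M'$ lies in $\{y\ge0\}$.
\end{observation}

Indeed, a common point of $\bar M'$ and $\bar M\cup\bar A$ must then lie in $e\cap\bar M'=e\cap e'$. Such a point is a vertex of $B$ at which the two stacks are already joined through $e$ and $e'$. So the whole unfolding is one-to-one, and Theorem \ref{thm:cap} follows.

We turn to the proof of Observation \ref{obs:halfplane}. Let $r$ precede $r'$ on $\La_k$. In a development along $a$ we have
\begin{equation}\label{eq:rise}
y(r')-y(r)=\int_r^{r'}\cos\theta\,d\lambda,\qquad
y(\bar r')-y(\bar r)=\int_r^{r'}\cos a(\theta)\,d\lambda ,
\end{equation}
where $\theta$ is the normal at the point of integration.

For $0\le\theta\le\psi$ we have $\psi\le a_1(\theta)\le2\psi\le\pi$, and hence $\cos a_1(\theta)\le\cos\theta$. The edge $e'$ is fixed. So \eqref{eq:rise} shows that, in $\Ga_1^-$,
\begin{equation}\label{eq:start}
y(\bar r)\ge y(r)\ge0\qquad\text{for all $r\in\La_0$ from $p_0$ up to $e'$.}
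\end{equation}
We distinguish two cases.

\medskip
\textbf{Case 1:} $a_1(0)\ge\pi/2$. Since $a_1(\psi)=\psi\le\pi/2$, there is a $\theta_0\in[0,\psi]$ with $a_1(\theta_0)=\pi/2$. Some point $r$ as in \eqref{eq:start} has outer normal $u(\theta_0)$. By \eqref{eq:support},
\[
\bar M'\subset U(\Ga_1^-)\subset\{y\ge y(\bar r)\}\subset\{y\ge0\}.
\]

\medskip
\textbf{Case 2:} $a_1(0)<\pi/2$. Then $\psi<\pi/2$. Let $c$ be the upper endpoint of $e'$, and translate along the $x$-axis so that $c=(0,w)$. By Observation \ref{obs:edges}, $c$ is an extreme point of $B$ in every direction $u(\theta)$ with $\psi\le\theta\le\pi-\psi$.

We run through the curves
\[
\Ga_1^-,\quad \Ga_1^+,\quad \Ga_1^s\ (0\le s\le1),\quad \Ga_2^-,\quad \Ga_2^+,\quad\dots,\quad\Ga_m^+ .
\]
Let $\Ga$ be one of them, a development of $\La_k$ along $a$. Put
\[
\alpha\define a(0),\qquad \Phi(\Ga)\define y(\bar p_k)-y(p_k)\cos\alpha .
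\]
The angle $\alpha$ starts at $a_1(0)\ge\psi$. It is the same for $\Ga_k^-$ and $\Ga_k^+$, and it grows continuously along $\Ga_k^s$ because $\delta(0)\ge0$. Call $\Ga$ \emph{admissible} if $\alpha\le\pi/2$. The admissible curves form an initial part of the list. Since $-1<a'<0$, they satisfy
\begin{equation}\label{eq:range}
\pi/6\le\psi\le\alpha\le\pi/2,\qquad \alpha-\theta\le a(\theta)\le\alpha .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\Phi(\Ga)\ge0\qquad\text{for every admissible }\Ga .
\end{equation}

\emph{The claim suffices.} The interval $[\alpha-\theta,\alpha]$ lies in $[-\pi,\pi]$, so the cosine takes its minimum on it at an endpoint. Both $\cos\alpha$ and $\cos(\alpha-\theta)=\cos\alpha\cos\theta+\sin\alpha\sin\theta$ are at least $\cos\alpha\cos\theta$. Thus $\cos a(\theta)\ge\cos\alpha\cos\theta$ on $[0,\pi]$. For a point $r$ on the bounded part of $\La_k$, \eqref{eq:rise} now gives
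\[
y(\bar r)\ \ge\ y(\bar p_k)+\bigl(y(r)-y(p_k)\bigr)\cos\alpha\ =\ \Phi(\Ga)+y(r)\cos\alpha\ \ge\ 0 .
\]
Hence, if $a_k(0)\le\pi/2$, all vertices of the cells of $\bar M'$ in band $k$ lie in $\{y\ge0\}$, and so do these cells.

If some band has $a_{k+1}(0)>\pi/2$, take the smallest such $k$. Then one of the curves $\Ga_k^s$ has $\alpha=\pi/2$, and for this curve $y(\bar p_k)=\Phi(\Ga_k^s)\ge0$. By \eqref{eq:support} with $\theta=0$, the region $U(\Ga_k^s)$ lies in $\{y\ge0\}$. By Observation \ref{obs:stack} it contains all higher half-bands.

It remains to prove \eqref{eq:claim}. By \eqref{eq:start} we have $\Phi(\Ga_1^-)\ge y(p_0)(1-\cos\alpha)\ge0$. We follow $\Phi$ along the list.

\medskip
\emph{Crossing a band.} By \eqref{eq:lateral} with $\theta=0$, the lateral edge from $p_{k-1}$ to $p_k$ unfolds to the vector $\ell_k(0)\,u(\alpha)+\bigl(y(p_k)-y(p_{k-1})\bigr)t(\alpha)$. Taking $y$-coordinates and using \eqref{eq:range}, we get
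\begin{equation}\label{eq:gain}
\Phi(\Ga_k^+)-\Phi(\Ga_k^-)=\ell_k(0)\sin\alpha\ \ge\ \tfrac12\,(z_k-z_{k-1}).
\end{equation}

\medskip
\emph{Opening a joint.} Let $\Ga_k^s$ be admissible, with angle function $a$, and write $p\define p_k$. For all but finitely many $\theta$ there is a unique point $r(\theta)$ of $C_k$ with outer normal $u(\theta)$. Take the $y$-coordinate of \eqref{eq:velocity} at $p$, and note that $d\alpha/ds=\delta(0)$. Inserting the definition of $\delta$ and exchanging the order of integration gives
\begin{equation}\label{eq:derivative}
\frac{d}{ds}\Phi(\Ga_k^s)=\int_0^{\theta_k^*}\bigl(\sigma_{k+1}(\theta)-\sigma_k(\theta)\bigr)\,G(\theta)\,d\theta,
\end{equation}
where
\[
G(\theta)\define y(p)\sin\alpha+\int_p^{r(\theta)}\sin a(\theta')\,d\lambda .
\]
If $\theta_k^*>\pi/2$, then $C_k$ has no edge with normal in $(0,\theta_k^*)$. So $r(\theta)=p$ and $G\ge0$ throughout. If $\theta\le\alpha$, then $G(\theta)\ge0$ as well, because the integrand is nonnegative by \eqref{eq:range}.

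This leaves the range $\alpha<\theta<\theta_k^*\le\pi/2$. Write $r\define r(\theta)$. By \eqref{eq:range} we have $\sin a(\theta')\ge\sin(\alpha-\theta')$ on the path from $p$ to $r$. The integrals of $\cos\theta'$ and $\sin\theta'$ over this path are $y(r)-y(p)$ and $x(p)-x(r)$. Therefore
\[
G(\theta)\ \ge\ \langle r,u(\alpha)\rangle-x(p)\cos\alpha .
\]
From $\langle p,u(\psi)\rangle\le\langle c,u(\psi)\rangle=w\sin\psi$ and $y(p)\ge0$ we get $x(p)\le w\tan\psi$. As $\alpha\ge\psi$, it follows that $x(p)\cos\alpha\le w\sin\alpha=\langle c,u(\alpha)\rangle$. With $v\define c-r$ we arrive at
\[
G(\theta)\ \ge\ -\langle v,u(\alpha)\rangle .
\]

We compare this with the distance by which the section has receded from the base,
\[
D_k(\theta)\define h_0(\theta)-h_k(\theta)=d_1(\theta)+\dots+d_k(\theta).
\]
Since $\psi\le\theta\le\pi/2$, we have $D_k(\theta)=\langle v,u(\theta)\rangle$. The vector $v$ has nonnegative inner product with $u(\psi)$ and with $u(\pi-\psi)$. So $v=|v|\,u(\chi)$ with $|\chi-\pi/2|\le\psi$. There are two possibilities.
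\begin{itemize}
\item If $\chi\ge\theta$, then $0\le\chi-\theta\le\chi-\alpha\le\pi/2$, so $\langle v,u(\alpha)\rangle\le D_k(\theta)$.
\item If $\chi<\theta$, then $\theta-\chi\le\psi$, so $\langle v,u(\alpha)\rangle\le|v|\le D_k(\theta)/\cos\psi$.
\end{itemize}
In either case $G(\theta)\ge-D_k(\theta)/\cos\psi$. Both $D_k$ and $\sigma_{k+1}-\sigma_k$ are nonnegative, so \eqref{eq:derivative} yields
\begin{equation}\label{eq:loss}
\frac{d}{ds}\Phi(\Ga_k^s)\ \ge\ -\frac1{\cos\psi}\int_\psi^{\pi/2}(\sigma_{k+1}-\sigma_k)\,D_k\,d\theta .
\end{equation}

\medskip
\emph{Summing up.} Let $\Ga$ be an admissible development of $\La_K$ with $K\ge1$. It is reached from $\Ga_1^-$ by crossing the bands $1,\dots,K$ and opening at most the joints $1,\dots,K$. Put $\sigma_{m+1}\define1$. For each $\theta$,
\[
\sum_{k=1}^K(\sigma_{k+1}-\sigma_k)D_k=\sum_{j=1}^Kd_j(\sigma_{K+1}-\sigma_j)\le\sum_{j=1}^Kd_j(1-\sigma_j).
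\]
The definition of $\sigma_j$ gives
\[
d_j^2(1-\sigma_j)^2=(z_j-z_{j-1})^2\cdot\sigma_j(1-\sigma_j)\cdot\frac{\sigma_j}{1+\sigma_j}\le\frac{(z_j-z_{j-1})^2}{8},
\]
so the last sum is at most $z_K/\sqrt8$. Further, $\varepsilon\define\pi/2-\psi$ lies in $(0,\pi/3]$, where $\varepsilon/\sin\varepsilon$ is increasing. Hence
\[
\frac{\pi/2-\psi}{\cos\psi}=\frac{\varepsilon}{\sin\varepsilon}\le\frac{2\pi}{3\sqrt3}.
\]
Adding \eqref{eq:gain} and \eqref{eq:loss} over all steps, we obtain
\[
\Phi(\Ga)\ \ge\ \Bigl(\frac12-\frac{\pi}{3\sqrt6}\Bigr)z_K\ \ge\ 0,
\]
because $\pi/(3\sqrt6)<0.43$. This proves \eqref{eq:claim}, and with it Observation \ref{obs:halfplane} and Theorem \ref{thm:cap}.

\begin{thebibliography}{ADL{+}08}

\bibitem[ADL{+}08]{ADL08}
G.~Aloupis, E.~D. Demaine, S.~Langerman, P.~Morin, J.~O'Rourke, I.~Streinu, and G.~Toussaint.
Edge-unfolding nested polyhedral bands.
\emph{Comput. Geom.}, 39(1):30--42, 2008.

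\bibitem[Alo05]{Alo05}
G.~Aloupis.
\emph{Reconfigurations of Polygonal Structures}.
PhD thesis, McGill University, 2005.

\bibitem[AO92]{AO92}
B.~Aronov and J.~O'Rourke.
Nonoverlap of the star unfolding.
\emph{Discrete Comput. Geom.}, 8:219--250, 1992.

\bibitem[BG20]{BG20}
N.~Barvinok and M.~Ghomi.
Pseudo-edge unfoldings of convex polyhedra.
\emph{Discrete Comput. Geom.}, 64:671--689, 2020.

\bibitem[DFO05]{DFO}
M.~Damian, R.~Flatland, and J.~O'Rourke.
Grid vertex-unfolding orthogonal polyhedra.
arXiv:cs/0509054, 2005.

\bibitem[DO07]{DO07}
E.~D. Demaine and J.~O'Rourke.
\emph{Geometric Folding Algorithms: Linkages, Origami, Polyhedra}.
Cambridge University Press, 2007.

\bibitem[Gho14]{Gho14}
M.~Ghomi.
Affine unfoldings of convex polyhedra.
\emph{Geom. Topol.}, 18:3055--3090, 2014.

\bibitem[O'R07]{OR07}
J.~O'Rourke.
Band unfoldings and prismatoids: a counterexample.
arXiv:0710.0811, 2007.

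\bibitem[O'R15]{OR15}
J.~O'Rourke.
Spiral unfoldings of convex polyhedra.
arXiv:1509.00321, 2015.

\bibitem[O'R18]{OR18}
J.~O'Rourke.
Edge-unfolding nearly flat convex caps.
In \emph{Proc. 34th Symposium on Computational Geometry}, 2018.

\bibitem[O'R19]{OR19}
J.~O'Rourke.
Unfolding polyhedra.
arXiv:1908.07152, 2019.

\bibitem[O'R26]{OR26}
J.~O'Rourke.
Prismatoid band-unfolding revisited.
arXiv:2603.09813, 2026.

\bibitem[Pin07]{Pin07}
V.~Pinciu.
On the fewest nets problem for convex polyhedra.
In \emph{Proc. 19th Canadian Conference on Computational Geometry}, 2007.

\bibitem[Rad24]{Rad24}
M.~Radons.
Edge-unfolding nested prismatoids.
\emph{Comput. Geom.}, 116, 2024. arXiv:2105.00555.

\bibitem[She75]{She75}
G.~C. Shephard.
Convex polytopes with convex nets.
\emph{Math. Proc. Cambridge Philos. Soc.}, 78:389--403, 1975.

\end{thebibliography}
\end{document}
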